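\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{{\mathbb R}}
\newcommand{\Fc}{{\mathcal F}}
\newcommand{\Sc}{{\mathcal S}}
\newcommand{\Ci}{{\mathcal C}^\infty}
\newcommand{\Cpol}{{\mathcal C}^\infty_{\rm pol}}
\newcommand{\Op}{{\rm Op}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\de}{{\rm d}}
\newcommand{\ee}{{\rm e}}
\newcommand{\ie}{{\rm i}}
\newcommand{\fg}{{\mathfrak f}}
\renewcommand{\gg}{{\mathfrak g}}
\newcommand{\scalar}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Magnetic Weyl calculus via free nilpotent Lie algebras]
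{Magnetic Weyl calculus on nilpotent Lie groups\\ via free nilpotent Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Weyl calculus; magnetic field; nilpotent Lie group; free nilpotent Lie algebra}
\subjclass[2020]{Primary 47G30; Secondary 22E25, 17B01, 35S05}

\begin{abstract}
We give a short, self-contained proof of the theorem of I.~Belti\c t\u a and D.~Belti\c t\u a on the magnetic Weyl calculus of a nilpotent Lie group. The nonlinear change of variables that relates symbols to kernels is induced by an automorphism of a free nilpotent Lie algebra, so inverting it is a matter of linear algebra. One clause of the original statement, on the space that contains the gauge function, fails in general; we determine exactly when it holds.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The magnetic Weyl calculus on $\RR^n$, due to Karasev and Osborn \cite{KO04} and to M\u antoiu and Purice \cite{MP04}, is a quantization that is covariant under changes of the magnetic potential. I.~Belti\c t\u a and D.~Belti\c t\u a \cite{BB09a} extended it to every simply connected nilpotent Lie group $G=(\gg,\ast)$. Their main result, \cite[Th.~4.4]{BB09a}, says that this calculus $\Op^A$
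\begin{itemize}
\item[-] contains the functional calculus of the magnetic momentum operators;
\item[-] is gauge covariant;
\item[-] matches Schwartz symbols with Schwartz kernels, and is unitary from square-integrable symbols onto square-integrable kernels.
\end{itemize}
The purpose of this paper is to give a simpler proof of that theorem.

The difficulty lies in the last item. On $\RR^n$ one passes from symbols to kernels by a partial Fourier transform, a phase factor, and the linear substitution $(Y,Z)\mapsto(\frac12(Y+Z),Y-Z)$. On $G$ the substitution becomes
$$\Sigma(Y,Z)=\Bigl(\int_0^1(s(Z\ast(-Y)))\ast Y\,\de s,\ Y\ast(-Z)\Bigr),$$
and one needs to know that $\Sigma$ has a polynomial inverse and preserves the Lebesgue measure. In \cite{BB09a} this mapping is split into two factors. One of them is treated by induction over central quotients of $\gg$, with separate arguments for injectivity, for the construction of an inverse, and for the Jacobian \cite[Prop.~3.2]{BB09a}. Gauge covariance is obtained there from the adjoint action of a semidirect product $\Fc\rtimes G$, where $\Fc$ is a space of functions on~$G$. The survey \cite{BB09b} refers back to the original work for the theorem, and we know of no other proof.

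Our observation is that $\gg\times\gg=\Hom(\fg,\gg)$, where $\fg$ is a free nilpotent Lie algebra on two generators, and that $\Sigma$ is composition with an endomorphism $\sigma$ of~$\fg$. Modulo commutators, $\sigma$ is the classical substitution. Hence $\sigma$ is a surjective \emph{linear} map of a finite-dimensional space to itself, and composition with $\sigma^{-1}$ inverts~$\Sigma$. The Jacobian is then automatically constant, so it can be read off at the origin. No basis, ideal or quotient of $\gg$ is needed. Since gauge covariance can be seen on the kernels, the semidirect product is not needed either.

The ingredients are classical. That a nilpotent Lie algebra is generated by any set spanning it modulo commutators is the usual source of automorphisms of $\fg$; see for instance \cite{BR19}. The action of these automorphisms on $\Hom(\fg,\gg)$ is an analogue of the measure-preserving action of Nielsen transformations on tuples of group elements \cite[Lemma~3]{AG07}. Polynomial equations in nilpotent algebras can also be solved by using triangular coordinates, as in \cite[\S1.2]{CG90}, or the implicit function theorem of Bahturin and Olshanskii \cite{BO22}. Our contribution is to recognize $\Sigma$ as the action of an automorphism. The computations of the kernel and of the unitary groups below are essentially those of \cite{BB09a}, and the argument for gauge covariance is the one familiar from \cite{MP04}. The quantizations of \cite{MR15} and \cite{BM16} also factor through a change of variables, but they evaluate the symbol at a group translate of $Y$ instead of an average, and so do not cover the present calculus (see Example~\ref{three}).

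The result is Theorem~\ref{main}. It contains all of \cite[Th.~4.4]{BB09a}, with one necessary correction. The original statement places the gauge function in the prescribed space~$\Fc$, and this is false for some admissible~$\Fc$. Remark~\ref{spaceF} gives a counterexample and the exact condition, which is satisfied for $\Fc=\Ci(\gg)$ and $\Fc=\Cpol(\gg)$.

\subsection*{Notation}
We fix a real nilpotent Lie algebra $\gg$ of dimension $n$, and an integer $r\ge1$ such that $\gg$ has step at most~$r$, that is, all brackets with $r+1$ entries vanish. The Baker--Campbell--Hausdorff product $X\ast Y=X+Y+\frac12[X,Y]+\cdots$ is a group law, given by the same Lie polynomial on all Lie algebras of step at most~$r$. It satisfies $(sX)\ast(tX)=(s+t)X$. We put $R_Y(X)=X\ast Y$.

We write $\Sc$ for the Schwartz space, $\Ci_c$ for the compactly supported smooth functions, and $\Cpol$ for the smooth functions each of whose derivatives, of any order $\ge0$, is polynomially bounded. The Lebesgue measures on $\gg$ and $\gg^*$ are normalized so that the Fourier transform with kernel $\ee^{-\ie\scalar{\xi}{X}}$ is unitary.

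\section{Changes of variables on nilpotent Lie algebras}

\subsection{Substitution of Lie polynomials}

\begin{definition}\label{free}
Let $\fg$ be the free real Lie algebra on two letters $y,z$ modulo all brackets of more than $r$ letters. It is finite-dimensional. Let $\fg_k$ be the span of the brackets of at least $k$ letters, so that $\fg_1=\fg$, $\fg_2=[\fg,\fg]$ and $\fg_{r+1}=\{0\}$.

A homomorphism from $\fg$ to a Lie algebra of step at most $r$ may take arbitrary values at $y$ and $z$, and is determined by them. We therefore identify
$$\Hom(\fg,\gg)=\gg\times\gg,\qquad h\leftrightarrow(Y,Z)=(h(y),h(z)),$$
and write $w(Y,Z):=h(w)$ for $w\in\fg$. This is a polynomial function of $(Y,Z)$, without constant or linear terms if $w\in\fg_2$.
\qed
\end{definition}

\begin{proposition}\label{subst}
Let $p,q\in\fg$ satisfy
$$p\equiv c_{11}y+c_{12}z,\qquad q\equiv c_{21}y+c_{22}z\pmod{\fg_2}$$
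with an invertible real matrix $c=(c_{ij})$. Then the polynomial mapping
$$\Phi\colon\gg\times\gg\to\gg\times\gg,\qquad\Phi(Y,Z)=(p(Y,Z),q(Y,Z))$$
has a polynomial inverse, and its Jacobian determinant is identically $(\det c)^n$.
\end{proposition}

\begin{proof}
Let $\sigma$ be the endomorphism of $\fg$ with $\sigma(y)=p$ and $\sigma(z)=q$, so that $\Phi(h)=h\circ\sigma$. Since $c$ is invertible, each of $y,z$ is the sum of an element of the subalgebra $\sigma(\fg)$ and an element of $\fg_2$. Inserting these sums in a bracket of letters and expanding, we get $\fg_k\subseteq\sigma(\fg)+\fg_{k+1}$ for all $k\ge1$. As $\fg_{r+1}=\{0\}$, the map $\sigma$ is onto, and hence is an automorphism because $\dim\fg<\infty$. Thus $\Phi$ has the inverse $h\mapsto h\circ\sigma^{-1}$, whose components are the polynomial mappings defined by $\sigma^{-1}(y),\sigma^{-1}(z)\in\fg$.

By the chain rule, the polynomials $\det\Phi'$ and $(\det(\Phi^{-1})')\circ\Phi$ have product~$1$, so both are constant. At the origin we have $\Phi'_0=c\otimes{\rm id}_\gg$.
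\end{proof}

\subsection{The magnetic change of variables}

For $Y,Z\in\gg$ consider the following arc from $Y$ to $Z$ and its average:
$$\gamma_{Y,Z}(s)=(s(Z\ast(-Y)))\ast Y\quad(0\le s\le1),\qquad
m(Y,Z)=\int_0^1\gamma_{Y,Z}(s)\,\de s.$$
Thus $\Sigma(Y,Z)=(m(Y,Z),Y\ast(-Z))$.

\begin{corollary}\label{sigma}
The following assertions hold.
\begin{enumerate}
\item\label{sigma1} The left translations $Z\mapsto Y\ast Z$ preserve the Lebesgue measure of $\gg$.
\item\label{sigma2} The mapping $\Sigma$ is polynomial, has a polynomial inverse, and preserves the Lebesgue measure of $\gg\times\gg$.
\end{enumerate}
\end{corollary}

\begin{proof}
Homomorphisms $\fg\to\gg$ are linear and preserve $\ast$, so both assertions can be obtained from Proposition~\ref{subst}. For the well-known assertion~\eqref{sigma1} take $p=y$ and $q=y\ast z$; then $\det c=1$ and $\Phi'$ is block triangular. For \eqref{sigma2} take
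$$p=\int_0^1(s(z\ast(-y)))\ast y\,\de s\equiv\tfrac12(y+z),\qquad q=y\ast(-z)\equiv y-z\pmod{\fg_2};$$
then $\Phi=\Sigma$ and $\det c=-1$.
\end{proof}

\begin{example}\label{three}
This example is not used in the proofs. Let $r=3$ and $(V,X)=\Sigma(Y,Z)$, and let $C=(-\frac12X)\ast Y$ be the midpoint of $\gamma_{Y,Z}$. Then
$$V=\int_{-1/2}^{1/2}(tX)\ast C\,\de t=C+\tfrac1{144}[X,[X,C]].$$
Consequently $\Sigma^{-1}(V,X)=((\frac12X)\ast C,(-\frac12X)\ast C)$ with $C=V-\frac1{144}[X,[X,V]]$. In particular, the average of the arc need not be its midpoint.
\qed
\end{example}

\section{Magnetic Weyl calculus}

\subsection{The operators and their kernels}

We use the following setting.
\begin{enumerate}
\item A \emph{magnetic potential} is any smooth real 1-form $A\colon\gg\to\gg^*$, $Y\mapsto A_Y$. For $X\in\gg$ we put $A^X(Y)=\scalar{A_Y}{(R_Y)'_0X}$, which is linear in~$X$. Multiplication by $A^X$ is denoted by $A(Q)X$.
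\item We say that $A$ has \emph{polynomial growth} if $A^X\in\Cpol(\gg)$ for all $X\in\gg$.
\item We put $(\dot\lambda(X)f)(Y)=\frac{\de}{\de t}\big\vert_{t=0}f((-tX)\ast Y)$ and $\Xi=\gg\times\gg^*$.
\end{enumerate}

\begin{definition}\label{calc}
For $(X,\xi)\in\Xi$ and $f\in L^2(\gg)$ set
\begin{equation}\label{W}
(W^A(X,\xi)f)(Y)=\exp\Bigl(\ie\int_0^1(\xi+A^X)((-sX)\ast Y)\,\de s\Bigr)f((-X)\ast Y).
\end{equation}
These operators are unitary by Corollary~\ref{sigma}\eqref{sigma1}. If $f\in\Ci_c(\gg)$, then \eqref{W} is smooth in $(X,\xi,Y)$ and vanishes unless $Y\in X\ast{\rm supp}\,f$. Hence $W^A$ is strongly continuous. For a finite complex Borel measure $\mu$ on $\Xi$, and the symbol
$$a(Y,\eta)=\int_\Xi\ee^{\ie(\scalar{\xi}{Y}-\scalar{\eta}{X})}\,\de\mu(X,\xi),$$
which determines $\mu$, define
$$\Op^A(a)f=\int_\Xi W^A(X,\xi)f\,\de\mu(X,\xi).$$
This is a bounded operator on $L^2(\gg)$, of norm at most $|\mu|(\Xi)$. Every $a\in\Sc(\Xi)$ is such a symbol, with $\de\mu=\check a\,\de X\,\de\xi$, where $\check a\in\Sc(\Xi)$ is its symplectic Fourier transform.
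\qed
\end{definition}

This is the calculus of \cite[Def.~4.3]{BB09a}, where \eqref{W} appears as the explicit form of $\pi(\exp_M\theta(X,\xi))$. Measures are allowed as in \cite[Rem.~4.2(2)]{BB09a}.

For $a\in\Sc(\Xi)$ and $V,X,Y,Z\in\gg$ put
\begin{align}
\tilde a(V,X)&=\int_{\gg^*}\ee^{\ie\scalar{\eta}{X}}a(V,\eta)\,\de\eta
=\int_{\gg^*}\ee^{\ie\scalar{\xi}{V}}\check a(X,\xi)\,\de\xi,\label{tilde}\\
\alpha_A(Y,Z)&=\exp\Bigl(\ie\int_0^1A^{Y\ast(-Z)}(\gamma_{Y,Z}(s))\,\de s\Bigr)
=\exp\Bigl(-\ie\int_{\gamma_{Y,Z}}A\Bigr).\label{alpha}
\end{align}
The second equality in \eqref{tilde} is Fourier inversion. The one in \eqref{alpha} holds because, with $X=Y\ast(-Z)$, the arc $\gamma(s)=\gamma_{Y,Z}(s)=(-sX)\ast Y$ has velocity $-(R_{\gamma(s)})'_0X$.

\begin{lemma}\label{kernel}
For every magnetic potential $A$ and every $a\in\Sc(\Xi)$, the operator $\Op^A(a)$ has the integral kernel
\begin{equation}\label{K}
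K^A_a=\alpha_A\cdot(\tilde a\circ\Sigma).
\end{equation}
\end{lemma}

\begin{proof}
For $f,u\in L^2(\gg)$ we have the absolutely convergent integral
$$(\Op^A(a)f\mid u)=\iiint\check a(X,\xi)\,(W^A(X,\xi)f)(Y)\,\overline{u(Y)}\,\de\xi\,\de X\,\de Y.$$
For fixed $Y$ substitute $X=Y\ast(-Z)$, which preserves the measure by Corollary~\ref{sigma}\eqref{sigma1}. Then \eqref{W} becomes $\alpha_A(Y,Z)\ee^{\ie\scalar{\xi}{m(Y,Z)}}f(Z)$, and by \eqref{tilde} the integral in $\xi$ gives $K^A_a(Y,Z)f(Z)\overline{u(Y)}$.
\end{proof}

\subsection{Properties of the calculus}

\begin{theorem}\label{main}
Let $A$ be a magnetic potential.
\begin{enumerate}
\item\label{main1} For $P_0\in\gg$ the operator $-\ie\dot\lambda(P_0)+A(Q)P_0$ is essentially self-adjoint on $\Ci_c(\gg)$. Let $H$ be its closure. If $b(\tau)=\int_\RR\ee^{\ie t\tau}\,\de\nu(t)$ for a finite complex Borel measure $\nu$, then
$$b(H)=\Op^A(a_b),\qquad\text{where }a_b(Y,\eta)=b(-\scalar{\eta}{P_0}).$$
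In particular $\Op^A$ yields the group $\ee^{\ie tH}$, and hence determines the whole Borel functional calculus of~$H$.
\item\label{main2} Let $A_1$ be a magnetic potential with $dA_1=dA$, and let $U$ be multiplication by $\ee^{\ie\psi}$, where
\begin{equation}\label{psi}
\psi(Y)=\int_0^1\scalar{(A_1-A)_{tY}}{Y}\,\de t.
\end{equation}
Then $U\Op^A(a)U^{-1}=\Op^{A_1}(a)$ for all $a\in\Sc(\Xi)$. Up to an additive constant, $\psi$ is the only continuous real function with this property. It is smooth, and it belongs to $\Cpol(\gg)$ if $A$ and $A_1$ have polynomial growth.
\item\label{main3} For $a\in\Sc(\Xi)$ the operator $\Op^A(a)$ is bounded on $L^2(\gg)$ and has the kernel~\eqref{K}. If $A$ has polynomial growth, then $K^A_a\in\Sc(\gg\times\gg)$.
\item\label{main4} The mapping $a\mapsto K^A_a$ extends to a unitary operator $L^2(\Xi)\to L^2(\gg\times\gg)$. If $A$ has polynomial growth, then it is an isomorphism of Fr\'echet spaces $\Sc(\Xi)\to\Sc(\gg\times\gg)$.
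\end{enumerate}
\end{theorem}

\begin{proof}
\eqref{main1} The operators $T(t)=W^A(tP_0,0)$ are given by
$$(T(t)f)(Y)=\exp\Bigl(\ie\int_0^tA^{P_0}((-sP_0)\ast Y)\,\de s\Bigr)f((-tP_0)\ast Y).$$
Splitting the integral shows that $T(t+t')=T(t)T(t')$. For $f\in\Ci_c(\gg)$, the smoothness and support properties noted in Definition~\ref{calc} show that $T(t)f\in\Ci_c(\gg)$ and that $t\mapsto T(t)f$ is differentiable in $L^2(\gg)$. Its derivative at $0$ is $\ie(-\ie\dot\lambda(P_0)+A(Q)P_0)f$. Now a dense invariant subspace on which a strongly continuous unitary group is differentiable is a core for the generator \cite[Th.~VIII.10]{RS80}. This gives essential self-adjointness and $T(t)=\ee^{\ie tH}$. The symbol $a_b$ corresponds to the image of $\nu$ under $t\mapsto(tP_0,0)$, so $\Op^A(a_b)=\int_\RR\ee^{\ie tH}\,\de\nu(t)=b(H)$.

\eqref{main2} By the Poincar\'e lemma, $\psi$ is smooth and $d\psi=A_1-A$. The arc $\gamma_{Y,Z}$ runs from $Y$ to $Z$, so \eqref{alpha} and \eqref{K} give
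$$K^{A_1}_a(Y,Z)=\ee^{\ie\psi(Y)}K^A_a(Y,Z)\ee^{-\ie\psi(Z)},$$
which is the asserted covariance. Suppose that a continuous real function $\psi_1$ has the same property. For a Gaussian symbol $a$ the kernel $K^A_a$ is continuous and nowhere zero, so $\ee^{\ie(\psi_1-\psi)}$ is constant, and hence so is $\psi_1-\psi$. Finally, $(R_{tY})'_0Y=Y$. Thus, if $Y=\sum_kY_ke_k$ in a basis of $\gg$, then
\begin{equation}\label{psi2}
\psi(Y)=\sum_kY_k\int_0^1(A_1-A)^{e_k}(tY)\,\de t,
\end{equation}
which lies in $\Cpol(\gg)$ when both potentials have polynomial growth.

\eqref{main3}--\eqref{main4} Boundedness was noted in Definition~\ref{calc}. By Lemma~\ref{kernel}, $a\mapsto K^A_a$ is the composition of three mappings:
$$a\mapsto\tilde a,\qquad v\mapsto v\circ\Sigma,\qquad v\mapsto\alpha_Av.$$
The first is a partial Fourier transform, hence is unitary and an isomorphism of Schwartz spaces.

The second is unitary by Corollary~\ref{sigma}\eqref{sigma2}. Since $\Sigma$ and $\Sigma^{-1}$ are polynomial, the chain rule expresses any polynomial multiple of a derivative of $v\circ\Sigma$ as a finite sum of terms $(P_\beta\,\partial^\beta v)\circ\Sigma$, with polynomials $P_\beta$ independent of~$v$. The same holds for $\Sigma^{-1}$, so the second mapping is an automorphism of $\Sc(\gg\times\gg)$.

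The third is unitary because $|\alpha_A|=1$. The real phase in \eqref{alpha} equals
$$\sum_k(Y\ast(-Z))_k\int_0^1A^{e_k}(\gamma_{Y,Z}(s))\,\de s,$$
and $\gamma_{Y,Z}(s)$ is polynomial in $(s,Y,Z)$. If $A$ has polynomial growth, the phase therefore belongs to $\Cpol(\gg\times\gg)$, and so do $\alpha_A$ and $\alpha_A^{-1}$. In that case the third mapping is also an automorphism of $\Sc(\gg\times\gg)$.
\end{proof}

\subsection{The space containing the gauge function}

\begin{remark}\label{spaceF}
In \cite[Th.~4.4]{BB09a} one fixes an admissible space $\Fc$ of real smooth functions on $\gg$, containing $\gg^*$ and the constants, and considers potentials with $A^X\in\Fc$ for all~$X$. The operators $\Op^A(a)$ do not depend on $\Fc$, and Theorem~\ref{main} applies to all these potentials. The only further claim made there is that the gauge function can be chosen in~$\Fc$.

By the uniqueness in Theorem~\ref{main}\eqref{main2}, \emph{that claim holds if and only if the function \eqref{psi} belongs to~$\Fc$}. This is so when $\Fc$ consists of all real smooth functions. It is also so when $\Fc$ contains the real functions in $\Cpol(\gg)$ and both potentials have polynomial growth. By \eqref{psi2}, it suffices as well that $\Fc$ be stable under the operations $\phi\mapsto\scalar{\xi}{\cdot}\int_0^1\phi(t\,\cdot)\,\de t$ for $\xi\in\gg^*$.

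Some such condition is needed. Let $\gg=\RR$ and let $\Fc$ be the space of real affine functions, which is admissible in the sense of \cite[Def.~2.8]{BB09a}. The potentials $A=0$ and $A_1=Y\,\de Y$ have coefficients in $\Fc$ and satisfy $dA=dA_1=0$. The gauge functions are $\frac12Y^2+{\rm const}$, and none of them belongs to~$\Fc$.
\qed
\end{remark}

\end{document}
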